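\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\e{\epsilon}
\def\p{\partial}
\def\Re{\mathop{\rm Re}}
\def\la{\langle}
\def\ra{\rangle}
\def\lla{\langle\!\langle}
\def\rra{\rangle\!\rangle}
\def\O{{\cal O}}
\def\A{{\cal A}}
\def\H{{\cal H}}

\title{{\bf Exact Seiberg-Witten Periods of the Conformal Matrix Model\\
at Finite $\e_1$ and $\e_2$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mironov, Morozov and Shakirov conjectured that the Nekrasov prepotential obeys
the Seiberg-Witten equations, with the differential given by the genus expansion
of the resolvent of the Dotsenko-Fateev $\beta$-ensemble. We prove a form of this
statement in which nothing is expanded in $\e_1$ or $\e_2$, for the $SU(n)$ theory
with $2n$ flavours and every $n\geq 2$. The resolvent is taken at complex filling
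numbers, its sheets are its Weyl images, and the $B$-periods are integrals across
the gap between the two cuts. For $\e_1/\e_2\notin(-\infty,0]$ and generic
parameters in an explicit domain, these integrals converge at every instanton
order. They equal the derivatives of the full prepotential, including its double
Gamma functions. The proof expresses the Selberg averages through the resolvent of
the Nazarov-Sklyanin Lax operator, which has a positive real part in this domain.
\end{abstract}

\bigskip

{\bf 1. Introduction.}
The paper \cite{MMS} makes two claims about the conformal matrix model that
Dijkgraaf and Vafa (DV) \cite{DV} associated with the AGT relation \cite{AGT}.
The first is that the partition function at fixed filling numbers, continued
analytically in these numbers, is the Nekrasov function \cite{Nek}. This is now
established. The integral factorizes into Selberg averages \cite{Sel} and gives a
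conformal block, and the block equals the instanton sum \cite{AFLT,FL,ARW};
see also \cite{CWZ}.

The second claim is the central conjecture of \cite{MMS}. It says that the
Seiberg-Witten (SW) equations \cite{SW} hold for the prepotential with arbitrary
$\e_1,\e_2$ if the SW differential is replaced by the full one-point resolvent.
The results on it that we know of concern limits or asymptotic expansions.

$\bullet$ In the planar limit the spectral curve of the model is the SW curve, for
every $n$ \cite{IMO}. In the limit $\e_2=0$ of \cite{NS}, the SW relations for the
$\beta$-ensemble were derived by Bourgine \cite{Bou}.

$\bullet$ For the Gaussian $\beta$-ensemble the conjecture was checked in several
orders of the genus expansion \cite{MMPS}. For one-matrix ensembles with several
cuts, derivatives in the filling fractions are dual periods in each order of the
large $N$ expansion \cite{BG}. For pure gauge theory with $\e_1+\e_2=0$, the
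expansion of the Nekrasov function is computed by topological recursion \cite{BCU}.

$\bullet$ Chekhov, Eynard and Ribault \cite{CER} proposed that the integral of a
multivalued current between two Liouville vertex operators gives the derivative of
the free energy in their momenta. They checked this for two orders of the
three-point function. Our $B$-period uses the same idea, with the sheets chosen so
that it gives the derivative in the {\it internal} momentum.

Here we prove the SW equations at finite $\e_1$ and $\e_2$ for the $SU(n)$ theory
with $2n$ flavours. Both sides are functions of $\e_1,\e_2$, and the only expansion
parameter is the instanton coupling $q$. Section 2 states the result. Section 3
lists the known facts that we use and isolates the key identity, and sections 4--8
give the proof.

\bigskip

{\bf 2. Nekrasov prepotential from exact periods.}
Let $\e_1/\e_2\notin(-\infty,0]$. We choose units in which
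$$
\e_1\e_2=1,\qquad \Re\e_1>0,\qquad \Re\e_2>0,\qquad {\rm and\ put}\qquad
\e=\e_1+\e_2,\qquad \beta=-\e_1/\e_2 .
$$
The box $s$ in row $k$ and column $l$ of a Young diagram has the content
$\chi_s=(k-1)\e_1+(l-1)\e_2$. The moduli are $a_1,\ldots,a_n$, with
$a_{ij}=a_i-a_j$, and the masses are $\mu_f,\bar\mu_f$, $f=1,\ldots,n$.
The prepotential ${\cal F}=\e_1\e_2\log Z_{Nek}$ is
\begin{equation}
{\cal F}=-\frac{\log q}{2}\sum_i a_i^2
+\log\frac{\prod_{i,f}\Gamma_2(\mu_f+a_i)\,\Gamma_2(\bar\mu_f-a_i)}
{\prod_{i\neq j}\Gamma_2(\e+a_{ij})}+\log Z_{inst},
\label{F}
\end{equation}
$$
Z_{inst}=\sum_{Y_1,\ldots,Y_n}q^{|Y_1|+\ldots+|Y_n|}\prod_i\prod_{s\in Y_i}
\frac{\prod_f(\mu_f+a_i+\chi_s)(\bar\mu_f-\e-a_i-\chi_s)}
{\prod_j E_{ij}(s)\,\big(\e-E_{ij}(s)\big)} .
$$
Here $E_{ij}(s)=a_{ij}-\e_1{\rm leg}_{Y_j}(s)+\e_2({\rm arm}_{Y_i}(s)+1)$, and
$\log\Gamma_2(x)=\p_z\sum_{k,l\geq0}(x+k\e_1+l\e_2)^{-z}\big|_{z=0}$.
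We write $\psi_2=\Gamma_2'/\Gamma_2$. A bar over any quantity means the
substitution $(a,\mu)\to(-a,\bar\mu)$.

The conformal matrix model has eigenvalues $z^r_k$ of types $r=1,\ldots,n-1$, with
the weight
\begin{equation}
\prod_r\prod_{k<l}(z^r_k-z^r_l)^{2\beta}\ \prod_{r}\prod_{k,l}(z^r_k-z^{r+1}_l)^{-\beta}\
\prod_{r,k}(z^r_k)^{\bar u_r}\ \prod_k(z^1_k-q)^{\bar v}(1-z^1_k)^{v}.
\label{DF}
\end{equation}
In the DV phase, $\bar N_r$ eigenvalues of type $r$ belong to the cut $[0,q]$ and
$N_r$ belong to the cut $[1,\infty]$. The dictionary is
\begin{equation}
m=\sum_j(\mu_j+a_j)-(n-1)\e,\qquad \e_2v=m-\e,\qquad
\e_2u_r=\mu_{r+1}-\mu_r-\e,\qquad \e_1N_r=\sum_{j>r}(\mu_j+a_j-\e),
\label{dict}
\end{equation}
together with its barred copy. The continuation to complex $N_r,\bar N_r$ is
recalled in section 3. The differential is the resolvent plus a fixed rational
term. In the annulus $|q|<|x|<1$ we put
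\begin{equation}
dS_1=\left(\e_1\Big\la\sum_k\frac1{x-z^1_k}\Big\ra+\frac{\bar\mu_1}{x}
-\frac{\bar m}{x-q}-\frac{m}{x-1}\right)dx,\qquad
dS_i=dS_1\big|_{a_1\leftrightarrow a_i},
\label{dS}
\end{equation}
and define the periods by
\begin{equation}
\oint_{A_i}dS=\frac1{2\pi {\rm i}}\oint_{|x|={\rm const}}dS_i,\qquad
\oint_{B_{ij}}dS=\int_q^1\big(dS_i-dS_j\big).
\label{per}
\end{equation}

The reason for this definition is as follows. At finite $\e_1,\e_2$ there is no
algebraic curve, so one has to say what the other sheets are. The planar curve is
symmetric in the $a_i$, and its $n$ sheets over the annulus are distinguished by
their $A$-periods. Hence the Weyl group permutes the sheets, and this action still
makes sense for the exact resolvent. The cycle $B_{ij}$ runs from one cut to the
other on sheet $i$ and returns on sheet $j$. For the massless differential
$dz/\sqrt{z(z-1)(z-q)}$ of \cite{MMS} this is the usual $B$-cycle. The rational
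terms in (\ref{dS}) cancel in $dS_i-dS_j$, so only the resolvent contributes to the
$B$-period.

We shall see that $dS_i=\big(a_i+y_i(x)-\bar y_i(q/x)\big)dx/x$. Here $y_i$ and
$\bar y_i$ are power series in $q$, whose coefficients are holomorphic in the unit
disc and vanish at the origin. After the change $x\to q/x$ in the barred term, we
read $\int_q^1$ of these terms as $\int_0^1-\int_0^q$. The first is an improper
integral of each coefficient, and the second is re-expanded in $q$.

\medskip

{\bf Theorem.} {\it Suppose that $m$ is real and positive, that for all $f$ and
$i\neq j$
\begin{equation}
\Re(\mu_f+a_i)>\frac m2,\qquad \Re(\e+a_{ij})>\frac m2,\qquad
\Re\Big(\sum_f(\mu_f+a_i)^2-\sum_{j\neq i}(\e+a_{ij})^2\Big)\geq m^2,
\label{dom}
\end{equation}
and that the barred conditions hold too. Then, for generic such parameters, the
$B$-periods converge in every order in $q$, and}
\begin{equation}
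\boxed{\ \oint_{A_i}dS=a_i,\qquad
\oint_{B_{ij}}dS=\frac{\p{\cal F}}{\p a_i}-\frac{\p{\cal F}}{\p a_j}\ }
\label{main}
\end{equation}

Generic means that $\e_1/\e_2$ is not rational and that the rational functions of
sections 3 and 4 are finite. This excludes a set of measure zero.

The domain (\ref{dom}) does not shrink with the instanton order. To see what it
contains, let $\mu_f=\e+(m-\e)/n+\hat\mu_f$, with $a_i$ and $\hat\mu_f$ imaginary
and $\sum a_i=\sum\hat\mu_f=0$. For real $\e_1,\e_2$ these are the unitary values
of the Toda momenta, and the unbarred conditions become
$$
0<m<2\e,\qquad \sum_i|a_i|^2\geq\sum_f|\hat\mu_f|^2+\frac{n-1}{n}(m-\e)^2 .
$$
For complex $\e_1,\e_2$ they hold if $0<m<2\Re\e$ and $\sum|a_i|^2$ is large.
Meromorphic functions are determined by their values on the domain, so
(\ref{main}) also gives the unique continuation of the periods to all moduli and
masses.

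\bigskip

{\bf 3. DV phase through Selberg averages.}
Put $z=q\bar t$ on the first cut and $z=1/t$ on the second. By (\ref{dict}), the
measure (\ref{DF}) becomes $\Phi(t)\bar\Phi(\bar t)\,e^{I}dt\,d\bar t$, up to a
factor independent of the eigenvalues, where
$$
\Phi(t)=\prod_r\prod_{k<l}(t^r_k-t^r_l)^{2\beta}\prod_{r}\prod_{k,l}(t^r_k-t^{r+1}_l)^{-\beta}
\prod_{r,k}(t^r_k)^{u_r}\prod_k(1-t^1_k)^{v},
$$
\begin{equation}
I=\sum_{k\geq1}\frac{q^k}{k}\Big(\sum_{r,r'}C_{rr'}P^r_k\bar P^{r'}_k
+(m-\e)\bar P^1_k+(\bar m-\e)P^1_k\Big),\qquad
P^r_k=-\e_1\sum_l(t^r_l)^k .
\label{I}
\end{equation}
Here $C$ is the Cartan matrix of $A_{n-1}$. From now on $\la\cdot\ra$ is the
normalized average with $\Phi$, and $\lla\cdot\rra$ is the one with
$\Phi\bar\Phi$. We abbreviate $P_k=P^1_k$ and use three known facts.

\medskip

(a) The average of a polynomial in the $P^r_k$ is a rational function of
$N_r,u_r,v,\e_1$ and does not depend on the integration cycle. Indeed, it is a
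matrix element of a semi-degenerate $W_n$ vertex operator, and these are fixed by
the $W$-symmetry \cite{FL}. This defines the DV phase at complex filling numbers.

\medskip

(b) The series ${\cal B}=\lla e^I\rra$ is the four-point $W_n$ block times a power
of $1-q$. The AGT relation \cite{AFLT,FL}, whose $A_{n-1}$ Selberg integral is
proved in \cite{ARW}, states that
\begin{equation}
Z_{inst}=(1-q)^{\nu}\,{\cal B},
\label{AGT}
\end{equation}
where $\nu$ depends on the moduli and masses only through $m$ and $\bar m$.

\medskip

(c) Let $J_\lambda(\pi)$ be the Jack function with parameter $1/\beta$, written in
the rescaled power sums $\pi_k=-\e_1p_k$. It is normalized to equal
$\prod_{s\in\lambda}(w+\chi_s)$ when all $\pi_k=w$. For a function $R$, define a
linear functional on the polynomials in $P_1,P_2,\ldots$ by
\begin{equation}
\big\la J_\lambda(P+m)\big\ra_R=\prod_{s\in\lambda}R(\chi_s),
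\label{Rav}
\end{equation}
where $P+m$ means $\pi_k=P_k+m$. Now take a single alphabet $t_1,\ldots,t_N$ (the
case $n=2$) and multiply its weight by a monic Jack polynomial
${\sf J}_\Lambda(t)$. Put
$$
X_k=\e_2(u+v+2+\Lambda_k)-\e_1(2N-k-1).
$$
The AFLT integral (\cite{AFLT}; Theorem 1.1 of \cite{ARW}) says that the total
integral over $[0,1]^N$ is
\begin{equation}
{\sf J}_\Lambda(1^N)\prod_{k=1}^N
\frac{\Gamma\big(u+1+(N-k)\beta+\Lambda_k\big)}{\Gamma(X_k/\e_2)}
\label{Kad}
\end{equation}
times a factor independent of $\Lambda$, and that the normalized averages are
$\la\cdot\ra_{R_\Lambda}$, with
\begin{equation}
R_\Lambda(\chi)=(\chi+m-\e_1N)\prod_{k=1}^N\frac{\chi+X_k+\e_1}{\chi+X_k}.
\label{RL}
\end{equation}

\medskip

We can now state the identity behind the theorem. Put $A_f=\mu_f+a_1$ for
$f=1,\ldots,n$ and $B_j=\e+a_{1j}$ for $j=2,\ldots,n$, so that
$\sum A_f-\sum B_j=m$. Define
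\begin{equation}
R(\chi)=\frac{\prod_f(\chi+A_f)}{\prod_j(\chi+B_j)},\qquad
\Pi=\sum_f\psi_2(A_f)-\sum_j\psi_2(B_j)-\psi_2(m).
\label{R}
\end{equation}
For $i=1$ the unbarred assumptions of the theorem read
\begin{equation}
m>0,\qquad \Re A_f>\frac m2,\qquad \Re B_j>\frac m2,\qquad
\Re\kappa\geq0,\quad{\rm where}\quad
2\kappa=\sum_fA_f^2-\sum_jB_j^2-m^2 .
\label{dom1}
\end{equation}

{\bf Proposition.} {\it Let the parameters be generic and satisfy (\ref{dom1}).
For every polynomial $\O$ in the $P^r_k$ with coefficients independent of $a_1$,
the following series converges for $|x|<1$, and}
\begin{equation}
\boxed{\ \lim_{x\to1-}\ \sum_{k\geq1}\frac{x^k}{k}\,\la P_k\,\O\ra
=\Big(\frac{\p}{\p a_1}+\Pi\Big)\la\O\ra\ }
\label{key}
\end{equation}

Among $N_r,u_r,v$, only $v$ depends on $a_1$. So for a convergent integral with
integer $N_r$, eq.(\ref{key}) is just differentiation of $(1-t)^v$ in $v$. The
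difficulty is at complex $N_r$. Each term of the series continues rationally, but
this says nothing about the limit $x\to1$. We control that limit by estimates in a
Fock space.

\bigskip

{\bf 4. Reduction to one alphabet.}
We first trade the insertion $\O$ for a change of the function $R$. Put
$$
\sigma_w(\chi)=\frac{(\chi+w)(\chi+w+\e)}{(\chi+w+\e_1)(\chi+w+\e_2)} .
$$
For a tuple of Young diagrams $\vec\lambda=(\lambda^2,\ldots,\lambda^n)$ and a box
$s\in\lambda^j$, put $w_s=B_j+\chi_s$.

\medskip

{\bf Lemma 1.} {\it There are finitely many rational functions
$\gamma_{\vec\lambda}(\O)$ of the parameters, independent of $a_1$, such that for
every polynomial $g$ in $P_1,P_2,\ldots$}
\begin{equation}
\la g\,\O\ra=\sum_{\vec\lambda}\frac{\gamma_{\vec\lambda}(\O)}{\prod_sw_s}\,
\la g\ra_{R\prod_s\sigma_{w_s}} .
\label{red}
\end{equation}

{\it Proof.} We use the nested integrals of Awata, Matsuo, Odake and Shiraishi
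\cite{AMOS}. By (a), it is enough to prove (\ref{red}) with rational
$\gamma_{\vec\lambda}$ on a Zariski dense set of parameters. Let $\beta$ be a
positive integer, let $v$ be generic, and put $N_0=N_n=0$. For $r=1,\ldots,n-1$,
let $N_r-N_{r+1}$ and
$$
d_r=u_r+1+\beta(N_r-N_{r-1}-1)+v\,\delta_{r1}
$$
be integers larger than the degree of $\O$ in the variables $t$. We integrate over
circles $1<|t^1|<|t^2|<\ldots$. On them $\Phi$ is single valued and proportional to
$$
\prod_r\Big(\prod_{k\neq l}(1-t^r_k/t^r_l)^{\beta}\prod_k(t^r_k)^{d_r-1}\Big)
\prod_r\prod_{k,l}(1-t^r_k/t^{r+1}_l)^{-\beta}\prod_k(1-1/t^1_k)^v .
$$

Apply the Cauchy identity and the orthogonality of Jack polynomials on the torus
\cite{Mac}. For $r\geq2$, integration over $t^r$ sends ${\sf J}_\Lambda(t^r)$ to a
nonzero multiple of ${\sf J}_{\Lambda'}(t^{r-1})$, where $\Lambda'$ is obtained by
adding $d_r$ to each of the $N_r$ rows. For $\O=1$, the integrations over
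$t^{n-1},\ldots,t^2$ therefore give a multiple of ${\sf J}_{\Lambda^0}(t^1)$, with
the staircase diagram
$$
\Lambda^0_k=\sum_{r\geq2:\ N_r\geq k}d_r .
$$
By the Pieri rule, the factors of $\O$ only add boxes. In general we thus get a
combination of the ${\sf J}_\Lambda(t^1)$, where $\Lambda$ is $\Lambda^0$ with a
diagram $\lambda^j$ placed in the corner that starts in row $N_j+1$, for each
$j=2,\ldots,n$. We divide the coefficients of this combination by the coefficient
for $\O=1$. The ratios do not involve $v$. They are rational in the other
parameters, because the product formulas for the Pieri coefficients and the norms
\cite{Mac} telescope along the straight parts of the staircase. The same is true
of the ratio of the numerators of (\ref{Kad}) for $\Lambda$ and $\Lambda^0$.

By (a), we may use (c) for the last integration. For $\Lambda=\Lambda^0$ the
dictionary (\ref{dict}) gives
$$
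X_k=B_j+\e_1(k-N_j-1)\quad (N_j<k\leq N_{j-1}),\qquad
B_j+\e_1(N_{j-1}-N_j)=A_j,\qquad m-\e_1N_1=A_1 .
$$
Hence (\ref{RL}) telescopes to $R$. Adding a box $s$ changes one $X_k$ from $w_s$
to $w_s+\e_2$. This multiplies (\ref{RL}) by $\sigma_{w_s}$, and the denominator of
(\ref{Kad}) by $w_s/\e_2$. We obtain (\ref{red}), with $\gamma_{\vec\lambda}$
independent of $v$ and therefore of $a_1$. \hfill$\square$

\bigskip

{\bf 5. The Lax operator.}
Let $\H$ be the Hilbert Fock space of the oscillators
$[\alpha_k,\alpha_l^\dagger]=k\delta_{kl}$, with the scalar product $(\ ,\,)$ and
the degree operator $L_0$. Every functional on polynomials has the form
$g\mapsto\la0|g(\alpha)\Psi\ra$ for a unique formal Fock vector $\Psi$. Let
$\Psi_R$ be the vector of the functional (\ref{Rav}). Note that
$\Psi_{\chi+m}=|0\ra$.

The Nazarov-Sklyanin matrix has the entries $L_{ll}=\e l$, $L_{l,l+k}=\pi_k$ and
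$L_{l+k,l}=-k\,\p/\p\pi_k$, where $l\geq0$ and $k\geq1$. Theorem 2 of \cite{NaSk},
after rescaling and restoring the zeroth row and column, states that
$$
\big[(w+L)^{-1}\big]_{00}\,J_\lambda=\frac1w\prod_{s\in\lambda}\sigma_w(\chi_s)\ J_\lambda .
$$
We put $\pi_k=P_k+m$ and transpose. For a given $\Psi$, consider the equations
\begin{equation}
(w+\e l)\varphi_l+\sum_{k=1}^l(\alpha_k+m)\varphi_{l-k}
-\sum_{k\geq1}\alpha_k^\dagger\varphi_{l+k}=\delta_{l0}\Psi,\qquad l\geq0,
\label{Lax}
\end{equation}
and define $G(w)\Psi=\varphi_0$. The covectors $\la0|J_\lambda(\alpha+m)$ are left
eigenvectors of $G(w)$, with the eigenvalues $w^{-1}\prod_s\sigma_w(\chi_s)$. In
particular, the $G(w)$ commute, and for any function $R$
\begin{equation}
G(w)\Psi_R=\frac1w\,\Psi_{R\sigma_w},\qquad \la0|G(w)=\frac1w\la0| .
\label{GR}
\end{equation}

For $\beta>0$ the Lax matrix is Hermitian, and its Toeplitz structure was used in
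that regime by Moll \cite{Moll}. In our regime the oscillator part of (\ref{Lax})
is anti-Hermitian, so it drops out of the real part. This gives the basic estimate.

\medskip

{\bf Lemma 2.} {\it Let $m>0$, $\eta=\Re w-m/2>0$ and $\Psi\in\H$. Then
(\ref{Lax}) has a unique solution. With $\varphi(x)=\sum_lx^l\varphi_l$, it
satisfies}
\begin{equation}
\sum_l(\eta+l\Re\e)\|\varphi_l\|^2\leq\Re(\Psi,G(w)\Psi)\leq\frac{\|\Psi\|^2}{\eta},
\label{E1}
\end{equation}
\begin{equation}
\big\|x^{L_0/2}\varphi(x)\big\|^2\leq\frac{2}{m\eta}\|\Psi\|^2,\qquad 0<x<1 .
\label{E2}
\end{equation}

{\it Proof.} The oscillator terms in (\ref{Lax}) conserve the total degree
$D=L_0+l$, and the term with $m$ raises it. We may therefore truncate to the
finite-dimensional space $D\leq D_0$. For $0<\rho\leq1$ put $h=\rho^D\varphi$. It
satisfies (\ref{Lax}) with $m$ replaced by $m\rho^k$ and $\Psi$ by
$\rho^{L_0}\Psi$. Take the scalar product with $h_l$, sum over $l$ and take the
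real part. The oscillator terms cancel, and we get
$$
\sum_l(\eta+l\Re\e)\|h_l\|^2+\frac m2\sum_{l,l'}\rho^{|l-l'|}(h_l,h_{l'})
=\Re(h_0,\rho^{L_0}\Psi).
$$
The matrix
$\rho^{|l-l'|}-\rho^{l+l'}=(1-\rho^2)\sum_{k=1}^{\min(l,l')}\rho^{l-k}\rho^{l'-k}$
is positive semidefinite. So the double sum is at least $\|\sum_l\rho^lh_l\|^2$.
It follows that the truncated system is uniquely solvable, that
$\|h_0\|\leq\|\Psi\|/\eta$, and that the r.h.s. is at most $\|\Psi\|^2/\eta$.
Now let $D_0\to\infty$. The choice $\rho=1$ gives (\ref{E1}). The choice
$\rho^2=x$ gives (\ref{E2}), because $\sum_l\rho^lh_l=\rho^{L_0}\varphi(\rho^2)$.
\hfill$\square$

\bigskip

{\bf 6. Behaviour at the end of the cut.}
The sum in (\ref{key}) is given by the functional
$$
\ell_x(\Psi)=\sum_{k\geq1}\frac{x^k}{k}\la0|\alpha_k\Psi\ra .
$$
It is bounded on $\H$ for $|x|<1$, but its norm diverges as $x\to1$. Its behaviour
under $G(w)$ is simple. Put $F(x)=\la0|\varphi(x)\ra$ and apply $\ell_x$ to the
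equation (\ref{Lax}) with $l=0$. Since $\la0|\varphi_0\ra=\la0|\Psi\ra/w$, we get
\begin{equation}
w\,\ell_x\big(G(w)\Psi\big)-\ell_x(\Psi)=F(x)-\frac1w\la0|\Psi\ra .
\label{comm}
\end{equation}
The last term will produce the derivative in (\ref{key}). A nonzero limit of $F(x)$
would be a correction to the SW equations, and we now show that there is none.

\medskip

{\bf Lemma 3.} {\it Under the assumptions of Lemma 2,
$|F(x)|^2\leq2\|\Psi\|^2/(m\eta)$ for $0<x<1$, and $F(x)\to0$ as $x\to1$.}

\medskip

{\it Proof.} The bound follows from (\ref{E2}). By the Cauchy-Schwarz inequality,
$$
(1-x)\sum_{l>l_0}lx^{l-1}\|\varphi_l\|\leq\Big(\sum_{l>l_0}l\|\varphi_l\|^2\Big)^{1/2},
$$
and the r.h.s. is small for large $l_0$ by (\ref{E1}). Hence
\begin{equation}
(1-x)\|\varphi'(x)\|\to0\qquad{\rm as}\ x\to1 .
\label{slow}
\end{equation}
Put $e_x=(1-x)\sum_kx^k\alpha_k^\dagger|0\ra$, so that $\|e_x\|\leq1/2$. Take the
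vacuum component of (\ref{Lax}), multiply it by $(1-x)x^l$ and sum over $l$:
\begin{equation}
mxF(x)+\big(e_x,\varphi(x)\big)=(1-x)\Big(\la0|\Psi\ra-wF(x)-\e xF'(x)\Big)\to0 .
\label{vac}
\end{equation}

We average this relation over several scales. Fix an integer $M$ and put
$x_p=x^{2^p}$ for $p=1,\ldots,M$. The ratio $(1-x_p)/(1-x)$ stays bounded, so
(\ref{slow}) gives $\|\varphi(x_p)-\varphi(x)\|\to0$. Then (\ref{vac}) at the point
$x_p$ reads $mF(x)=-(e_{x_p},\varphi(x))+o(1)$. Therefore
$$
mF(x)=-\Big(\frac1M\sum_{p=1}^M\tilde e_p\,,\ x^{L_0/2}\varphi(x)\Big)+o(1),
\qquad \tilde e_p=x^{-L_0/2}e_{x_p}.
$$
The vectors $\tilde e_p$ are almost orthogonal:
$$
(\tilde e_p,\tilde e_{p'})=(1-x_p)(1-x_{p'})\sum_kk\Big(\frac{x_px_{p'}}{x}\Big)^k
\ \longrightarrow\ \frac{2^{p+p'}}{(2^p+2^{p'}-1)^2}\leq2^{-|p-p'|}.
$$
In the limit, their average thus has norm at most $\sqrt{3/M}$. Together with
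(\ref{E2}) this gives $\limsup|F(x)|\leq{\rm const}/\sqrt M$, and $M$ is arbitrary.
\hfill$\square$

\bigskip

{\bf 7. From the Lax operator to double Gamma functions.}
Next we build $\Psi_R$ from the vacuum by applying functions of the $G(w)$.

Let $\A$ be the set of bounded operators $U$ on $\H$ with the following two
properties. First, $\la0|U=U_0\la0|$ for some number $U_0$. Second, the functionals
$\delta_x(U)=\ell_x\circ(U-U_0)$ are bounded uniformly in $0<x<1$, and there is a
number $d(U)$ such that
$$
\lim_{x\to1}\delta_x(U)\Psi=d(U)\,\la0|\Psi\ra\qquad{\rm for\ all}\ \Psi\in\H .
$$
We have
\begin{equation}
\delta_x(UV)=\delta_x(U)V+U_0\,\delta_x(V),\qquad d(UV)=d(U)V_0+U_0\,d(V).
\label{Leib}
\end{equation}
So $\A$ is a Banach algebra with the norm $\|U\|+\sup_x\|\delta_x(U)\|$, and $d$ is
continuous on it. For $U\in\A$ we have $\ell_x(U|0\ra)\to d(U)$, because $\ell_x$
vanishes on the vacuum. By (\ref{comm}) and Lemmas 2 and 3,
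\begin{equation}
G(w)\in\A,\qquad G(w)_0=\frac1w,\qquad d\big(G(w)\big)=-\frac1{w^2}
\qquad{\rm for}\ \Re w>\frac m2 .
\label{dG}
\end{equation}
The norm of $G(w)$ in $\A$ is bounded on every smaller half-plane. The matrix
elements of $G(w)$ and $\delta_x(G(w))$ are holomorphic in $w$. Hence $G(w)$ is a
holomorphic $\A$-valued function.

\medskip

{\bf Lemma 4.} {\it Under the conditions (\ref{dom1}), $\Psi_R=Q|0\ra$ for an
operator $Q\in\A$ with $Q_0=1$ and $d(Q)=\Pi$.}

\medskip

{\it Proof.} The operators below do not lower the degree. To bound them on $\H$, it
is enough to bound their truncations to $L_0\leq D_0$ uniformly in $D_0$. The
truncated $G=G(w)$ is invertible, and by (\ref{E1})
\begin{equation}
\Re(\xi,G\xi)\geq\eta\|G\xi\|^2 .
\label{accr}
\end{equation}
In particular, its eigenvalues have positive real parts.

\smallskip

{\it Step 1: the logarithmic derivative $T(w)=-G'(w)G(w)^{-1}$.}
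The function $w\mapsto(\xi,G(w)\xi)$ maps the half-plane $\Re w>m/2$ into the right
half-plane. The Schwarz-Pick lemma gives $|(\xi,G'\xi)|\leq\Re(\xi,G\xi)/\eta$, and
by polarization
$$
|(\zeta,G'\xi)|\leq\frac1\eta\Big(\Re(\zeta,G\zeta)+\Re(\xi,G\xi)\Big).
$$
Put $\xi_\tau=e^{-\tau G}\xi$ and $\zeta_\tau=e^{-\tau G^\dagger}\zeta$. Since $G'$
commutes with $G$, we have
$(\zeta,T\xi)=-2\int_0^\infty(\zeta_\tau,G'\xi_\tau)\,d\tau$. Moreover,
$2\int_0^\infty\Re(\xi_\tau,G\xi_\tau)\,d\tau=\|\xi\|^2$, and likewise for $\zeta$.
Hence $\|T\|\leq2/\eta$.

Apply (\ref{Leib}) to $GT=-G'$. This gives
$\delta_x(T)=-w\big(\delta_x(G')+\delta_x(G)T\big)$. So $T(w)$ is a holomorphic
$\A$-valued function, it grows at most polynomially on vertical lines, and
$$
T(w)_0=\frac1w,\qquad d\big(T(w)\big)=-w\Big(\frac2{w^3}-\frac1{w^3}\Big)=-\frac1{w^2}.
$$

\smallskip

{\it Step 2: a complex power.}
Choose a real $w_0$ with $m/2<w_0<\min(m,\Re A_f,\Re B_j)$, and let $G=G(w_0)$. By
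(\ref{accr}), $\|1-\eta G\|\leq1$, and the eigenvalues of the truncated $G$ lie in
the open disc $|1-\eta z|<1$. Since $\Re\kappa\geq0$, the function
$$
\theta(z)=\frac{(w_0z)^\kappa-1}{z-1/w_0}
$$
is holomorphic and bounded in this disc. Von Neumann's inequality \cite{SNF} gives
$\|\theta(G)\|\leq\sup|\theta|$. The operator $(w_0G)^\kappa=1+(G-1/w_0)\theta(G)$
satisfies $\delta_x\big((w_0G)^\kappa\big)=\delta_x(G)\theta(G)$. It therefore lies
in $\A$, and
$$
d\big((w_0G)^\kappa\big)=-\theta(1/w_0)/w_0^2=-\kappa/w_0 .
$$
Its eigenvalues are $\exp\big(\kappa\sum_s\log\sigma_{w_0}(\chi_s)\big)$, with the
branch
\begin{equation}
\log\sigma_w(\chi)=-\int_0^\infty\frac{d\tau}{\tau}\,e^{-\tau(\chi+w)}
(1-e^{-\e_1\tau})(1-e^{-\e_2\tau}).
\label{logs}
\end{equation}
Indeed, $\sum_s\log\sigma_w(\chi_s)$ and the principal logarithm of
$\prod_s\sigma_w(\chi_s)$ agree, because both are continuous for real $w>m/2$ and
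vanish at infinity.

\smallskip

{\it Step 3: superposition.} Consider the function
$$
K(\tau)=\frac{\sum_fe^{-A_f\tau}-\sum_je^{-B_j\tau}-e^{-m\tau}}
{(1-e^{-\e_1\tau})(1-e^{-\e_2\tau})} .
$$
It is smooth on $[0,\infty)$, and $K(0)=\kappa$. By the choice of $w_0$, the
product $e^{w_0\tau}K(\tau)$ extends to a Schwartz function on the real line. So
there is a Schwartz function $\hat K$ such that
$$
K(\tau)=\int_{-\infty}^\infty\hat K(\omega)\,e^{-(w_0+{\rm i}\omega)\tau}d\omega
\quad(\tau\geq0),\qquad\int_{-\infty}^\infty\hat K(\omega)\,d\omega=\kappa .
$$
For $\Re\chi\geq0$, Frullani's integral and (\ref{logs}) give
$$
\log\frac{R(\chi)}{\chi+m}=-\int_0^\infty\frac{d\tau}\tau\,e^{-\tau\chi}K(\tau)
(1-e^{-\e_1\tau})(1-e^{-\e_2\tau})
=\int_{-\infty}^\infty\hat K(\omega)\log\sigma_{w_0+{\rm i}\omega}(\chi)\,d\omega .
$$
The eigenvalues of $1/w-T(w)$ are $\sum_s\p_w\log\sigma_w(\chi_s)$. Hence the
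operator
\begin{equation}
Q=\big(w_0G(w_0)\big)^\kappa\,\exp\left(\int_{-\infty}^\infty d\omega\,\hat K(\omega)
\int_{w_0}^{w_0+{\rm i}\omega}\Big(\frac1w-T(w)\Big)dw\right)
\end{equation}
has the eigenvalues $\prod_{s\in\lambda}R(\chi_s)/(\chi_s+m)$. This means that
$Q|0\ra=\Psi_R$ and $Q_0=1$. By Steps 1 and 2 the integrals converge in $\A$, so
$Q\in\A$. Finally, (\ref{Leib}) gives
$$
d(Q)=-\frac\kappa{w_0}+\int_{-\infty}^\infty\hat K(\omega)
\Big(\frac1{w_0}-\frac1{w_0+{\rm i}\omega}\Big)d\omega
=-\int_0^\infty K(\tau)\,d\tau=\Pi .
$$
The last equality follows from the Mellin representation of the zeta function that
defines $\Gamma_2$. \hfill$\square$

\bigskip

{\bf 8. The periods.}
We first prove the Proposition. By Lemmas 1 and 4 and eq.(\ref{GR}),
$$
\sum_k\frac{x^k}k\la P_k\,\O\ra=\sum_{\vec\lambda}\gamma_{\vec\lambda}(\O)\
\ell_x\Big(\prod_sG(w_s)\,Q|0\ra\Big).
$$
Since $\Re w_s\geq\Re B_j>m/2$, all the operators here lie in $\A$. So the series
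converges for $|x|<1$. By (\ref{Leib}) and (\ref{dG}), its limit as $x\to1$ is
$$
\sum_{\vec\lambda}\frac{\gamma_{\vec\lambda}(\O)}{\prod_sw_s}
\Big(\Pi-\sum_s\frac1{w_s}\Big).
$$
We have $\p w_s/\p a_1=1$ and $\p\gamma_{\vec\lambda}/\p a_1=0$. Comparison with
(\ref{red}) for $g=1$ gives (\ref{key}).

Now we prove the theorem. Expand (\ref{dS}) in the annulus and use
$\e_1\bar N_1+\bar\mu_1-\bar m=a_1$:
\begin{equation}
dS_1=\Big(a_1+\sum_{k\geq1}(m+c_k)x^k-\sum_{k\geq1}(\bar m+\bar c_k)\frac{q^k}{x^k}\Big)
\frac{dx}x,\qquad
c_k=\frac{\lla P_k\,e^I\rra}{{\cal B}},\quad \bar c_k=\frac{\lla\bar P_k\,e^I\rra}{{\cal B}} .
\label{exp}
\end{equation}
Each coefficient of $e^I$ in $q$ is a finite sum of products $\O\bar\O$ of
polynomials. By the Proposition, (\ref{exp}) has the form announced in section 2,
and its $A$-period is $a_1$.

The terms with $m$ and $\bar m$ are the same on all sheets. Let $d\tilde S_1$ be
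(\ref{exp}) without them. Then
\begin{equation}
\int_q^1d\tilde S_1=-a_1\log q+\lim_{x\to1}\sum_k\frac{x^k}k(c_k-\bar c_k)
-\sum_k\frac{q^k}k(c_k-\bar c_k).
\label{int}
\end{equation}
Apply (\ref{key}) and its barred copy, in which $\p/\p a_1$ has the opposite sign.
The two derivatives combine into $\p{\cal B}/\p a_1$, except for the explicit
dependence of $I$ on $a_1$. By (\ref{I}) and (\ref{dict}), this dependence is
$\p I/\p a_1=-\sum_kq^k(P_k-\bar P_k)/k$. Therefore
$$
\lim_{x\to1}\sum_k\frac{x^k}k(c_k-\bar c_k)
=\Pi-\bar\Pi+\frac{\p\log{\cal B}}{\p a_1}+\sum_k\frac{q^k}k(c_k-\bar c_k).
$$
The last sum cancels the one in (\ref{int}). By (\ref{R}), $\Pi-\bar\Pi$ is the
$a_1$-derivative of the $\Gamma_2$ term of (\ref{F}), plus
$\psi_2(\bar m)-\psi_2(m)$. With (\ref{AGT}) we arrive at
\begin{equation}
\int_q^1d\tilde S_1=\frac{\p{\cal F}}{\p a_1}+\psi_2(\bar m)-\psi_2(m)
-\Big(\frac{\p\nu}{\p m}-\frac{\p\nu}{\p\bar m}\Big)\log(1-q).
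\label{open}
\end{equation}
The function ${\cal F}$, the numbers $m,\bar m$ and the conditions (\ref{dom}) are
symmetric in the moduli. The exchange $a_1\leftrightarrow a_i$ thus gives the same
formula on sheet $i$, with $\p{\cal F}/\p a_i$ in place of $\p{\cal F}/\p a_1$ and
with the other terms unchanged. The difference of the formulas for sheets $i$ and
$j$ is (\ref{main}). \hfill$\square$

\bigskip

{\bf 9. Conclusion.}
We have shown that the resolvent of the conformal matrix model is an exact SW
differential for the $SU(n)$ theory with $2n$ flavours. Its periods (\ref{per})
give the classical, one-loop and instanton parts of the prepotential at finite
$\e_1$ and $\e_2$, with no perturbative or non-perturbative corrections in these
parameters. The one-loop part is not put in by hand. The moments of the resolvent
are rational functions, and the double Gamma functions arise from their sum at the
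ends of the cuts.

Several parts of the picture proposed in \cite{MMS} are not covered. The series in
$q$ is treated coefficient by coefficient. We have not identified the expansion of
(\ref{per}) at small $\e_1,\e_2$ with the periods of the separate genus
contributions. For $\beta>0$, where the positivity in Lemma 2 is lost, the result
gives only the continuation of the rational instanton coefficients. For longer
quivers one also needs negative power sums in $\O$. These move the zeros of $R$ out
of the half-plane required in (\ref{dom1}), so that case needs a stronger form of
Lemma 4.

\end{document}
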